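# Matching Multigraphs in a Stream: Fundamental Limits of Sketching Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the memory needed to decide whether two multigraphs are isomorphic when their edges are inserted and deleted in a single stream. For $n$ vertices and multiplicities bounded by a sufficiently large polynomial, the answer is $n^{3/2}$ bits, up to polylogarithmic factors. On the positive side, we show that one random projection of each adjacency matrix determines all isomorphisms. On the negative side, we prove a matching bound for every linear sketch, and hence for every turnstile algorithm. When weights are updated modulo a prime $p$, the answer becomes $n^{3/2}+n^2/p$. The converse rests on a bound, of independent interest, for the information shared by two sketches of a randomly relabeled matrix.

## 1 Introduction

Large networks are often available only as a log of changes. An edge is added when two parties interact and removed when the interaction is cancelled, so the log describes a multigraph. Linear sketches summarize such a log in far less space than the network occupies, and near-linear space suffices for connectivity [AGM12]. Less is understood when two networks name their vertices differently and the correspondence has to be found. This need arises in several settings:

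1. **Anonymized logs.** An auditor sees two records of transactions under different pseudonyms, and asks whether they describe the same network.
2. **Distributed data.** Edges are spread over many machines, and a coordinator can only add up the summaries that it receives.
3. **Modular counters.** Weights wrap around. In the simplest case, each update toggles an edge.

The difficulty is that the summaries are formed before the correspondence is known, so they must be comparable under each of $n!$ relabelings. We determine how large they have to be.

### 1.1 Related Work

Levi and Medina [LM20] showed that $O(n\log n)$ bits suffice when one graph is streamed and the other is stored in full. Closest to our work is that of Chen, Cheung, Hsiang and Tsai [CCHT26], where both graphs are streamed. They gave a linear sketch of $O(n^{3/2}\log n)$ bits for simple graphs, which extends to a fixed number of edge colors, and proved that deterministic algorithms need $\Omega(n^2)$ bits. The best randomized lower bound that we know of in the literature is $\Omega(n\log n)$, which comes from connectivity (see [CCHT26]). This leaves open whether isomorphism can be sketched in near-linear space.

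Our algorithm shares three ingredients with [CCHT26]: recovery of sparse differences between rows, a bilinear test in the style of Freivalds [Fre77], and identification of vertices through a few anchors. Anchors go back to Babai, Erdős and Selkow [BES80], and are central in isomorphism testing [FM08, OS18].

Li, Nguyen and Woodruff [LNW14] and Ai and co-authors [AHLW16] showed that turnstile algorithms can be replaced by linear sketches. Hosseini, Lovett and Yaroslavtsev [HLY19] treated modular updates. This reduction is a standard route to lower bounds for multigraph streams [AKLY16]. Kallaugher and Price [KP20] showed that it can fail when the streams are restricted.

Our converse also borrows from three other works. Gribelyuk and co-authors [GLW+25] analyzed integer sketches through discrete Gaussian inputs and short kernel vectors. Vrana and Zuiddam [VZ26] bounded the average intersection of translated subspaces in an irreducible representation, and Lemma 7 adapts their argument. Rotating independent copies of a random vector is a familiar device in information theory [GN14].

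### 1.2 Contributions

We close the gap for multigraphs, up to polylogarithmic factors, by proving a new bound on each side. The lower bound raises the exponent from $1$ to $3/2$. The upper bound attains this exponent with polynomially many possible multiplicities. The usual encoding of edge colors by layers does not apply here, because the binary digits of a multiplicity are not linear in the updates. We also determine the complexity of modular streams for every polynomially bounded prime.

## 2 Model

Let $\mathcal R$ be $\mathbb Z$ or $\mathbb F_p$. A *weighted graph* on $[n]$ is a symmetric matrix over $\mathcal R$ with zero diagonal. For a permutation $\pi$, let $P$ be the matrix with $Pe_v=e_{\pi(v)}$. Then $\pi$ is an isomorphism from $A$ to $B$ if $PA=BP$.

Both graphs start at zero. Each update adds $\pm1$ to one edge of one graph, and the task is to decide whether the final graphs are isomorphic. We consider two models.

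1. **Multigraph model.** Here $\mathcal R=\mathbb Z$. A stream is valid if weights are nonnegative at all times and the final weights are at most $W$. This is the strict turnstile model.
2. **Modular model.** Here $\mathcal R=\mathbb F_p$, and every stream is valid.

A *streaming algorithm with $s$ bits* is a probability distribution over deterministic automata with at most $2^s$ states. It must be correct with probability at least $2/3$ on every valid stream, of any length.

A *linear sketch of size $s$* is a random homomorphism from pairs $(A,B)$ to an abelian group, taking at most $2^s$ values on valid inputs. It comes with a decoder that is correct with probability at least $2/3$ on every valid input. Our lower bounds do not charge for randomness or decoding. Our upper bounds count the space for both.

**Notation.** Logarithms are to base 2. The support size of a vector $a$ is $|a|$, and $A[I,J]$ is a submatrix. Entropy and mutual information are $H(\cdot)$ and $I(\cdot\,;\cdot)$. The notation $\widetilde\Theta$ hides powers of $\log n$, and $n$ is assumed large.

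## 3 Main Results and Algorithms

### 3.1 Space complexity: Positive results

**Theorem 1.** *Fix $c>0$ and let $p\le n^c$ be prime. In the modular model, Algorithm 1 uses*
$$O\Big(n^{3/2}\log^{3/2}n+\frac{n^2\log p}{p}\Big)$$
*bits. With probability $1-o(1)$, it outputs exactly the isomorphisms from $A$ to $B$.*

Reducing modulo a prime slightly larger than $\max(W,n)$ preserves equality of weights, which gives the following.

**Corollary 2.** *In the multigraph model with $W\le n^c$, all isomorphisms can be found with $O(n^{3/2}\log^{3/2}n)$ bits.*

### 3.2 Space complexity: Negative results

**Theorem 3.** *In the multigraph model with $W\ge n^8$, every linear sketch and every streaming algorithm for isomorphism needs $\Omega(n^{3/2}/\log^2 n)$ bits.*

**Theorem 4.** *In the modular model, every linear sketch and every streaming algorithm for isomorphism needs $\Omega\big(n^{3/2}/\sqrt{\log n}+n^2/p\big)$ bits.*

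**Corollary 5.** *The space complexity of isomorphism is $\widetilde\Theta(n^{3/2})$ for multigraphs with $n^8\le W\le n^{O(1)}$. It is $\widetilde\Theta(n^{3/2}+n^2/p)$ modulo any prime $p\le n^{O(1)}$.*

Two comments clarify the scope of these results.

- For $p=2$, the inputs are simple graphs whose edges are toggled, and the complexity is $\Theta(n^2)$. The saving in [CCHT26] therefore depends on being told whether each update is an insertion or a deletion.
- Theorem 3 does not cover algorithms that are only required to work on simple graphs. We do not settle that case, and there the upper bound of [CCHT26] is smaller than ours by a factor $\sqrt{\log n}$.

### 3.3 Sketching Algorithm

For a sufficiently large constant $C=C(c)$, set
$$d=\big\lceil\sqrt{n\log n}\,\big\rceil,\qquad r_0=\big\lceil\sqrt{n/\log n}\,\big\rceil,\qquad k=\Big\lceil C\Big(\frac{\sqrt n\log^{3/2}n}{\log p}+\frac np\Big)\Big\rceil .$$
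Call a pair of vectors $(a,z)$ *sparse* if $|a|\le 2r_0+2$ and $|z|\le d$. The *light pairs* of $A$ form the set
$$L(A)=\{(a,Aa):\ (a,Aa)\text{ is sparse}\}.$$
They record the short combinations of rows that nearly cancel. A permutation acts on pairs by $P(a,z)=(Pa,Pz)$.

> **Algorithm 1: Matching from two projections**
>
> *Stream.* Draw independent uniform $S,T\in\mathbb F_p^{n\times k}$. Maintain $AS$ and $BT$.
>
> *Step 1: Local relations.* Let $\widehat L(A)$ be the set of sparse pairs with $a^\top(AS)=z^\top S$. Define $\widehat L(B)$ likewise from $BT$ and $T$.
>
> *Step 2: Global test.* Output every $\pi$ such that $P\widehat L(A)=\widehat L(B)$ and $T^\top P(AS)=(BT)^\top PS$.

The algorithm stores $O(nk\log p)$ bits. Permutations and sparse pairs can be enumerated one at a time within this space. The running time is exponential.

## 4 Preliminaries: On Two Sketches of the Same Matrix

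Let $m$ be a power of two and $N=m^2$. Index rows and columns by $\mathbb F_2^{\log m}$, so that the entries of an $m\times m$ matrix are indexed by $\mathcal E=\mathbb F_2^{\log N}$. Let $\Gamma$ be the group of pairs $g=(\rho,\rho')$ of signed permutation matrices, acting by $gX=\rho X\rho'^\top$.

The *discrete Gaussian* with width $\tau$ and center $\mu$ gives $x\in\mathbb Z$ probability proportional to $e^{-\pi(x-\mu)^2/\tau^2}$. A quantity is *negligible* if it is $2^{-\Omega(N)}$.

The goal of this section is to show that two sketches of size $\sigma$ share only about $\sigma^2/N$ bits, apart from a term of order $m$, once one of them is relabeled at random.

**Lemma 6.** *Let $\phi,\psi$ be homomorphisms from $\mathcal R^{\mathcal E}$ to abelian groups, let $\sigma\ge1$, and let $g$ be uniform on $\Gamma$.*

*(a) Let $\mathcal R=\mathbb F_p$ and let $X$ be uniform. If $\phi$ and $\psi$ each take at most $2^\sigma$ values, then*
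$$\mathbb E_g\, I(\phi(X);\psi(gX))\le \frac{\sigma^2}{(m-1)^2}+4m.$$

*(b) Let $\mathcal R=\mathbb Z$ and let $X$ have independent discrete Gaussian entries with width $N^3$ and center $0$. If $\phi$ and $\psi$ each take at most $2^\sigma$ values on $\{0,1\}^{\mathcal E}$, then*
$$\mathbb E_g\, I(\phi(X);\psi(gX))\le O\Big(\frac{\sigma^2\log^3N}{N}\Big)+4m.$$

Part (a) is algebraic and follows from Section 4.1. Part (b) is harder, because integer sketches can be correlated through their magnitudes and through congruences to any modulus. Sections 4.2 and 4.3 prepare its proof.

### 4.1 On intersections of relabeled subgroups

**Lemma 7.** *For any $M\ge2$ and subgroups $U,U'$ of $\mathbb Z_M^{\mathcal E}$,*
$$\mathbb E_g\log|U\cap gU'|\le\frac{\log|U|\,\log|U'|}{(m-1)^2}+4m.$$

*Proof.* Fix $U'$ and define
$$f(U)=\mathbb E_g\log|U\cap gU'|-\frac{\log|U|\log|U'|}{(m-1)^2}.$$
On the lattice of subgroups, $\log|U|$ is modular and $\log|U\cap gU'|$ is supermodular. Hence $f$ is supermodular, and the sum of two maximizers is a maximizer. Since $f$ is $\Gamma$-invariant, the sum $U^*$ of all maximizers is an invariant maximizer. It suffices to show that $f(U^*)\le4m$.

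Suppose that some $X\in U^*$ has a nonzero rectangle sum $z=X_{ij}-X_{ij'}-X_{i'j}+X_{i'j'}$. Subtract from $X$ its image under the swap of rows $i,i'$, and then do the same for columns $j,j'$. This shows that $z(e_i-e_{i'})(e_j-e_{j'})^\top\in U^*$. The translates of this matrix generate at least $2^{(m-1)^2}$ elements, so $f(U^*)\le0$.

Otherwise all rectangle sums vanish on $U^*$, so each $X\in U^*$ is determined by one row and one column. The same two subtractions, with sign changes in place of swaps, give $4X_{ij}e_ie_j^\top\in U^*$. This forces $4X_{ij}=0$. Thus $|U^*|\le4^{2m}$ and $f(U^*)\le\log|U^*|\le4m$. $\square$

### 4.2 On integer sketches of discrete Gaussians

Call a matrix *systematic* if its entries lie in $\{0,\pm1\}$ and some of its columns, the *pivots*, form an identity matrix. If it has at most $N$ columns, its integer kernel has a basis of vectors of norm at most $\sqrt{N+1}$, one for each non-pivot column.

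**Lemma 8.** *Let $(a_e)_{e\in\mathcal S}$ be elements of an abelian group with at most $2^\sigma$ distinct subset sums. There is a systematic matrix $\Theta$ with at most $\sigma$ rows such that, for integer vectors $x$, the sum $\sum_ex_ea_e$ is a function of $\Theta x$.*

*Proof.* Choose a maximal subfamily whose subset sums are all distinct. It has at most $\sigma$ members. By maximality, every $a_e$ is a $\{0,\pm1\}$-combination of them. Use these coefficients as column $e$ of $\Theta$. $\square$

We use the following standard *smoothing estimate* [MR07]. If a lattice $\Lambda$ of rank $t\le N$ has a basis of vectors of norm at most $\tau/N$, then for every $y$ in its real span,
$$\sum_{x\in\Lambda+y}e^{-\pi\|x\|^2/\tau^2}=(1\pm2^{-N})\frac{\tau^t}{\det\Lambda}.\tag{1}$$
Indeed, distinct dual vectors are at distance at least $N/\tau$. Poisson summation therefore bounds the relative error by $\sum_{j\ge1}(2j+3)^Ne^{-\pi j^2N^2}$.

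**Lemma 9.** *Let $y$ have at most $N$ independent coordinates, each either constant or a discrete Gaussian with width in $[N^2,N^3]$. Let $y^\circ$ be the continuous Gaussian vector with the same widths and centers. Let $\Theta$ be systematic, with no constant coordinate among its pivots. Then:*

- *For every integer vector $u$, $\mathbb P(\Theta y=u)$ equals the density of $\Theta y^\circ$ at $u$, up to a negligible relative error.*
- *$H(\Theta y)$ equals the differential entropy of $\Theta y^\circ$, up to a negligible error.*

*Proof.* On the event $\Theta y=u$, the pivot coordinates are affine functions of the others. The probability is a sum over the non-constant, non-pivot coordinates, and the density is the corresponding integral. After each coordinate is divided by its width, the kernel basis has norm at most $\sqrt{N+1}/N^2\le1/N$. Applying (1) to this sum and to the normalizing constants proves the first claim.

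The logarithm of the density is quadratic in $u$. By Poisson summation, the first two moments of $y$ about its center agree with those of $y^\circ$ up to negligible errors. Taking expectations proves the second claim. $\square$

The *leverage* of a column of a real matrix is the corresponding diagonal entry of the orthogonal projection onto the row space. Leverages sum to the rank. For a continuous Gaussian vector $z$ with independent coordinates of equal variance, conditioning on $\Theta z$ multiplies the variance of $z_e$ by one minus the leverage of column $e$.

### 4.3 On the rows and diagonals of an array

**Lemma 10.** *Let $\Phi,\Psi$ be systematic matrices with at most $\sigma$ rows and columns $\Phi_e,\Psi_e$ indexed by $\mathcal E$. Let $Z(j,e)$, for $j,e\in\mathcal E$, be independent discrete Gaussians with width $N^{5/2}$ and arbitrary centers. For $v\in\mathcal E$, define*
$$F_j=\sum_eZ(j,e)\,\Phi_e,\qquad G_i=\sum_fZ(i+f,f+v)\,\Psi_f .$$
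*Then the average over $v$ of $I\big((F_j)_j;(G_i)_i\big)$ is $O(\sigma^2\log^3N)$.*

*Proof.* Call the cells used by $G_i$ *diagonal $i$*, and write $y_f=Z(i+f,f+v)$ for their values. The diagonals partition the array, and each meets every row exactly once. Order the diagonals uniformly at random, and consider a diagonal $i$ that is $q$-th from the end.

*Side information.* In row $j$, let $\mathcal S$ be the set of $q$ positions that lie on diagonal $i$ or on a later one. The columns $(\Phi_e)_{e\in\mathcal S}$ have at most $2^{\sigma'}$ subset sums, where $\sigma'=\sigma\log(2N+1)$. Let $\Theta_{\mathcal S}$ be given by Lemma 8, chosen by a rule that depends only on the set $\mathcal S$.

Call $e\in\mathcal S$ *bad* if it is a pivot of $\Theta_{\mathcal S}$ or has leverage above $1/2$. Let $\delta(\mathcal S,e)$ equal $1$ if $e$ is bad, and equal the leverage of $e$ otherwise. Then
$$\sum_{e\in\mathcal S}\delta(\mathcal S,e)\le3\sigma'.\tag{2}$$
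Write $\delta_f$ for the value attached in this way to the cell $y_f$.

Let $Y_i$ consist of the cells on earlier diagonals, the vectors $\Theta_{\mathcal S}Z(j,\mathcal S)$ for all rows $j$, and the bad cells on diagonal $i$. It determines every $F_j$ and every earlier $G_{i'}$. By the chain rule,
$$I(F;G)\le\sum_iI(Y_i;G_i).\tag{3}$$

*One diagonal.* Given $Y_i$, the cells $y_f$ are independent, because they lie in different rows. If $y_f$ is not bad, deleting its column leaves $\Theta_{\mathcal S}$ systematic. By Lemma 9, its conditional law is then a discrete Gaussian of width $N^{5/2}\sqrt{1-\delta_f}$, up to a negligible relative error. Such errors change the entropies below by negligible amounts.

Let $J$ be the set of pivots of $\Psi$, and let $\ell_f$ be the leverage of $\Psi_f$. Remove from $\Psi$ each row whose pivot is a bad cell, and call the result $\Psi'$. At most $\sum_{f\in J}\delta_f$ rows are removed. Each of them contributes an integer of polynomial variance to $G_i$, which has entropy $O(\log N)$.

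Let $\Pi$ have orthonormal rows spanning the row space of $\Psi'$, and let $\Sigma=\operatorname{diag}(1-\delta_f)$. Applying Lemma 9 before and after conditioning gives, up to a negligible error,
$$I(Y_i;\Psi'y)=-\tfrac12\log\det(\Pi\Sigma\Pi^\top).$$
Any unit vector $\Psi'^\top a$ in the row space has $\|a\|\ge1/N$. Its pivot coordinates form the vector $a$, and $\Sigma$ is at least $1/2$ on these coordinates. So the eigenvalues of $\Pi\Sigma\Pi^\top$ lie in $[1/(2N^2),1]$. On this interval $\log(1/\lambda)\le O(\log N)(1-\lambda)$. Moreover,
$$\operatorname{tr}(I-\Pi\Sigma\Pi^\top)=\sum_f\delta_f(\Pi^\top\Pi)_{ff}\le\sum_f\delta_f\ell_f .$$
Adding back the removed rows, we obtain, up to a negligible error,
$$I(Y_i;G_i)\le O(\log N)\sum_f\delta_f\big(\mathbf 1_{\{f\in J\}}+\ell_f\big).\tag{4}$$

*Averaging.* Fix $i$, $f$ and $q$. The cell $y_f$ has position $e=f+v$ in its row, and diagonal $i'$ meets this row at position $e+i+i'$. Over the choice of $v$ and of the order, $\mathcal S$ is therefore a uniform set of size $q$, and $e$ is uniform in $\mathcal S$. By (2), $\mathbb E\,\delta_f\le3\sigma'/q$.

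The weights $\mathbf 1_{\{f\in J\}}+\ell_f$ are fixed and sum to at most $2\sigma$. So (3) and (4) bound the average of $I(F;G)$ by
$$O(\log N)\sum_{q=1}^N\frac{\sigma\sigma'}{q}=O(\sigma^2\log^3N).\qquad\square$$

### 4.4 Bounding the shared information: Proof of Lemma 6

**Part (a).** Let $U$ and $U'$ be the annihilators of $\ker\phi$ and $\ker\psi$. Each has size at most $2^\sigma$. Since $X$ is uniform and $g$ is orthogonal, $I(\phi(X);\psi(gX))=\log|U\cap g^{-1}U'|$. Lemma 7 applies.

**Part (b).** By Lemma 8 and data processing, we may replace $\phi$ and $\psi$ by systematic matrices $\Phi$ and $\Psi$ with at most $\sigma$ rows. Define
$$\kappa(g)=\log\big|\mathbb Z^{\mathcal E}/(\ker\Phi+\ker\Psi g+N\mathbb Z^{\mathcal E})\big| .$$
By duality, $\kappa(g)=\log|U\cap g^{-1}U'|$, where $U$ and $U'$ annihilate $\ker\Phi$ and $\ker\Psi$ in $\mathbb Z_N^{\mathcal E}$. Both have size at most $N^\sigma$, so Lemma 7 gives
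$$\mathbb E_g\,\kappa(g)\le\frac{\sigma^2\log^2N}{(m-1)^2}+4m.\tag{5}$$

For $u,v\in\mathcal E$, define $(w_{u,v}X)(f)=(-1)^{u\cdot f}X(f+v)$. This is a signed permutation of the rows combined with one of the columns, so $w_{u,v}\in\Gamma$. We claim that for all systematic $\Phi$ and $\Psi$,
$$\mathbb E_{u,v}\,I(\Phi X;\Psi w_{u,v}X)\le O\Big(\frac{\sigma^2\log^3N}{N}\Big)+\mathbb E_{u,v}\,\kappa(w_{u,v}).\tag{6}$$
For any $g_0\in\Gamma$, the matrix $\Psi g_0$ is systematic after changing the signs of some rows. Applying (6) to it, averaging over $g_0$ and using (5) proves part (b). It remains to prove (6).

*Turning signs into shifts.* Fix $v$ and take independent copies $X_u$ of $X$, one for each $u\in\mathcal E$. Put $F=(\Phi X_u)_u$ and $G=(\Psi w_{u,v}X_u)_u$. By independence,
$$I(F;G)=\sum_uI(\Phi X;\Psi w_{u,v}X).\tag{7}$$
Apply the Hadamard transform across the copies, setting $\widehat X(j,e)=\sum_u(-1)^{u\cdot j}X_u(e)$. The same invertible transform, applied to $F$ and $G$, yields the vectors
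$$\sum_e\widehat X(j,e)\,\Phi_e\quad(j\in\mathcal E),\qquad\qquad\sum_f\widehat X(i+f,f+v)\,\Psi_f\quad(i\in\mathcal E).$$

The array $\widehat X$ has probability proportional to $e^{-\pi\|\widehat X\|^2/N^7}$ on a lattice $\Lambda$. This lattice contains $N\mathbb Z^{\mathcal E\times\mathcal E}$, because the square of the Hadamard matrix is $N$ times the identity. Let $\xi$ be the class of $\widehat X$ in $\Xi=\Lambda/N\mathbb Z^{\mathcal E\times\mathcal E}$.

Given $\xi$, the array $\widehat X$ is a fixed array plus $NZ$, where $Z$ has independent discrete Gaussian cells of width $N^{5/2}$. The law of $\xi$ does not depend on $v$. By Lemma 10,
$$\mathbb E_v\,I(F;G\mid\xi)=O(\sigma^2\log^3N).\tag{8}$$

*Removing the conditioning.* Let $K_F,K_G\subseteq\Xi$ be the images of the kernels of the linear maps defining $F$ and $G$. Given $F$, each $X_u$ is a discrete Gaussian on a coset of $\ker\Phi$. The lattice $N\ker\Phi$ has a basis of norm at most $N\sqrt{N+1}\le N^2$, so (1) shows that $X_u$ is nearly uniform modulo this lattice.

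It follows that $H(\xi\mid F)\ge\log|K_F|$, up to a negligible error, and likewise for $G$. Given both $F$ and $G$, the variable $\xi$ lies in a coset of $K_F\cap K_G$. Hence, up to a negligible error,
$$
\begin{aligned}
I(F;G)-I(F;G\mid\xi)&=H(\xi)-H(\xi\mid F)-H(\xi\mid G)+H(\xi\mid F,G)\\
&\le\log\frac{|\Xi|\,|K_F\cap K_G|}{|K_F|\,|K_G|}\\
&=\log|\Xi/(K_F+K_G)|\ \le\ \sum_u\kappa(w_{u,v}).
\end{aligned}
$$
The last step holds because $\xi$ is a homomorphic image of $(X_u\bmod N)_u$. Combining this with (7) and (8), and dividing by $N$, proves (6). $\square$

## 5 Proofs for Main Results

Sections 5.1–5.3 analyze Algorithm 1. Section 5.4 proves the negative results.

### 5.1 Analyzing Algorithm 1: Intuition behind the proof of Theorem 1

Write $\Delta_\pi=PA-BP$. The second condition in Step 2 says that $T^\top\Delta_\pi S=0$. The strength of this test depends on the rank of $\Delta_\pi$.

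**Lemma 11.** *If $\Delta$ has rank at least $r$, where $r\le k/2$, then $\mathbb P(T^\top\Delta S=0)\le2^{r+1}p^{-rk/4}$.*

*Proof.* Some $r$ rows of $\Delta S$ are independent and uniform in $\mathbb F_p^k$. Each lies in the span of the preceding ones with probability at most $p^{-k/2}$. So $\Delta S$ has rank below $r/2$ with probability at most $2^rp^{-rk/4}$. Otherwise, $T^\top$ annihilates it with probability at most $p^{-rk/2}$. $\square$

When the rank exceeds $r_0$, this probability is small enough for a union bound over all permutations. For smaller ranks it is not, and Step 1 supplies what is missing. Call $\pi$ *admissible* if $PL(A)=L(B)$. There may be many admissible permutations, but they give rise to few matrices of low rank.

**Lemma 12.** *Let $1\le r\le r_0$. As $\pi$ ranges over the admissible permutations with $\operatorname{rank}\Delta_\pi=r$, the matrix $\Delta_\pi$ takes at most*
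$$2^{O(r\sqrt n\log^{3/2}n)}\,p^{2n/p}$$
*distinct values.*

The proof is deferred to Section 5.3.

### 5.2 Piecing it together: Proof of Theorem 1

Every light pair of $A$ belongs to $\widehat L(A)$, since $A$ is symmetric. Any other sparse pair belongs to it with probability $p^{-k}$. There are at most $(np)^{2r_0+2+d}\le p^{k/2}$ sparse pairs. So with probability $1-o(1)$, we have $\widehat L(A)=L(A)$ and $\widehat L(B)=L(B)$. On this event, every isomorphism is output and every output is admissible.

It remains to exclude admissible permutations with $\Delta_\pi\ne0$. For large $C$, we have $r_0\le k/2$, and the bound in Lemma 12 is at most $p^{rk/8}$. By Lemma 11, the probability that some such permutation passes the test is at most
$$\sum_{r=1}^{r_0}2^{r+1}p^{-rk/8}+n!\,2^{r_0+1}p^{-r_0k/4}=o(1),$$
where we used $r_0k\log p\ge Cn\log n$. $\square$

### 5.3 Proof of Lemma 12

*Anchors.* We first find a set $C_r\subseteq[n]$ of size $O(r\sqrt{n\log n})$ with the following property:
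$$|b|\le2r+2\ \text{ and }\ Bb\text{ vanishes on }C_r\quad\Longrightarrow\quad|Bb|\le d.\tag{9}$$
Fix a support of size $2r+2$, and sample coordinates uniformly at random. Consider the space of vectors $Bb$, with $b$ supported there, that vanish on the sample. Its dimension is at most $2r+2$. While it contains a vector with more than $d$ nonzero entries, each new coordinate lowers its dimension with probability at least $d/n$.

By the Chernoff bound, after $O(r(n/d)\log n)$ samples such a vector remains with probability less than $n^{-2r-2}$. A union bound over supports gives $C_r$. This set is used only in the analysis.

*Encoding the discrepancy.* Let $\pi$ be admissible, and suppose that the symmetric matrix $D=PAP^\top-B=\Delta_\pi P^\top$ has rank $r$. We describe $D$ by a short code, for a reader who knows $A$ and $B$.

Let $J$ index a column basis of $D$. By symmetry, $D[J,J]$ is invertible and
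$$D=D[\cdot,J]\,D[J,J]^{-1}D[J,\cdot].\tag{10}$$
So it suffices to determine the columns of $D$ in the set $K=C_r\cup J$. Put
$$\alpha_x=A[\pi^{-1}x,\pi^{-1}K],\qquad\beta_x=B[x,K],$$
so that $D[x,K]=\alpha_x-\beta_x$. The code has three parts.

1. Record $J$ and the restriction of $\pi^{-1}$ to $K$. This determines $D[J,K]$, and hence the $r$-dimensional row space $\mathcal V$ of $D[\cdot,K]$.

   Partition the vertices of $B$ into classes according to the coset $\beta_x+\mathcal V$. Since $\alpha_x\in\beta_x+\mathcal V$, the reader knows the set $\pi^{-1}Q$ for every class $Q$. In particular, the sum $\sum_{x\in Q}\alpha_x$ is known.

2. The differences $\beta_x-\beta_{x'}$ within classes span a subspace of $\mathcal V$. By a fixed rule, choose at most $r$ pairs $(x_i,x_i')$, each within a class, whose differences form a basis of this subspace. Record their preimages under $\pi$.

   For any $x,x'$ in a common class, write $\beta_x-\beta_{x'}=\sum_i\lambda_i(\beta_{x_i}-\beta_{x_i'})$, and set
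   $$b=e_x-e_{x'}-\sum_i\lambda_i(e_{x_i}-e_{x_i'}).$$
   By (9), the pair $(b,Bb)$ is light. Admissibility then gives $Db=0$, and so
   $$\alpha_x-\alpha_{x'}=\sum_i\lambda_i(\alpha_{x_i}-\alpha_{x_i'}).$$
   Thus the reader knows all differences of the vectors $\alpha_x$ within each class.

3. If $p$ does not divide $|Q|$, these differences and the sum $\sum_{x\in Q}\alpha_x$ determine every $\alpha_x$ with $x\in Q$. For each remaining class, record which element of $\pi^{-1}Q$ maps to the first vertex of $Q$.

The first two parts have at most $n^{|C_r|+4r}$ possibilities. If $|Q|=jp$, then $|Q|\le p^j$, so the third part has at most $p^{n/p}$ possibilities. This bounds the number of matrices $D$.

*From $D$ to $\Delta_\pi$.* Exchanging the roles of the two graphs gives the same bound for $D'=P^\top BP-A$. By (10),
$$\Delta_\pi=DP=D[\cdot,J]\,D[J,J]^{-1}(DP)[J,\cdot],\qquad\text{and}\qquad(DP)[J,\cdot]=-D'[\pi^{-1}J,\cdot].$$
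So $\Delta_\pi$ is determined by $D$, $D'$, $J$ and the restriction of $\pi^{-1}$ to $J$. The number of possibilities is at most $n^{O(r\sqrt{n\log n})}p^{2n/p}$. $\square$

### 5.4 On Necessary Conditions: Proofs of Theorems 3 and 4

The following form of the reduction in [LNW14, AHLW16] is proved in Appendix A for completeness. It lets us consider only sketches.

**Lemma 13.** *In either model, a streaming algorithm with $s$ bits yields a linear sketch of size $s$.*

*Colors.* Vertex colors can be imposed by adding edges that do not depend on the input weights. Suppose two graphs on $n_0$ vertices are colored with $1,\dots,t$, each color being used in both, and let $n\ge4n_0+8$. Add a path $u_0,\dots,u_t$, and join each original vertex of color $i$ to $u_i$. Add a hub adjacent to every $u_i$, and attach all remaining vertices to the hub as leaves. All new edges have weight $1$.

The hub has the most neighbors, and $u_0$ is its only neighbor with exactly two neighbors. Hence every isomorphism fixes the hub and the path. The new graphs are therefore isomorphic exactly when the colored graphs are.

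*The hard instance.* Let $m$ be the largest power of two with $16m+8\le n$. For an $m\times m$ matrix $X$, let $\mathcal G(X)$ be the bipartite graph with row vertices $(i,\epsilon)$ and column vertices $(j,\eta)$, where $\epsilon,\eta\in\{\pm1\}$. The weight between these two vertices is $w_0+\epsilon\eta X_{ij}$.

Draw $X$ as in Lemma 6. In the modular model, take $w_0=0$. In the multigraph model, take $w_0=N^4$, so that all weights lie in $[0,n^8]$ with probability $1-o(1)$. In both models, with probability $1-o(1)$, no two rows of $X$ agree up to sign.

Let $g=(\rho,\rho')$ be uniform on $\Gamma$, and let $\pi$ be the permutation underlying $\rho$. The element $g$ induces an isomorphism from $\mathcal G(X)$ to $\mathcal G(gX)$.

Suppose that $\rho'$ is known, and fix indices $i,i'$. Give the column vertices distinct colors, matched across the two graphs according to $\rho'$. Give one further color to the vertices $(i,\pm1)$ of the first graph and $(i',\pm1)$ of the second. Give a last color to all other row vertices. Since the rows of $X$ are distinct up to sign, the colored graphs are isomorphic if and only if $\pi(i)=i'$.

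*From a sketch to shared information.* Take $O(\log n)$ independent copies of a sketch of size $s$. Together they form a sketch of size $\sigma=O(s\log n)$ with error at most $m^{-3}$.

By linearity, its value on each of the $m^2$ colored instances is a known constant plus $\phi(X)+\psi(gX)$. Here $\phi$ and $\psi$ are homomorphisms that do not depend on $i$, $i'$ or $g$. They satisfy the hypotheses of Lemma 6, since in the multigraph model all $0/1$ matrices give valid inputs.

Thus $\pi$ can be recovered from $\phi(X)$, $\psi(gX)$ and $\rho'$ with probability $1-o(1)$. Fix a realization of the sketch for which this holds. By Fano's inequality,
$$(1-o(1))\log m!\ \le\ I\big(g;\phi(X),\psi(gX)\big)\ \le\ \mathbb E_g\,I(\phi(X);\psi(gX)).\tag{11}$$
For the second inequality, note that the law of $X$ is $\Gamma$-invariant. The product of the two marginal laws therefore does not depend on $g$. The mutual information with $g$ is at most the average divergence from this fixed product law.

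**Proof of Theorem 3.** By (11) and Lemma 6(b), $\sigma^2\log^3m/m^2=\Omega(m\log m)$. Hence $\sigma=\Omega(m^{3/2}/\log m)$, and $s=\Omega(n^{3/2}/\log^2n)$. $\square$

**Proof of Theorem 4.** By (11) and Lemma 6(a), $\sigma=\Omega(m^{3/2}\sqrt{\log m})$. Hence $s=\Omega(n^{3/2}/\sqrt{\log n})$.

For the term $n^2/p$, we may assume that $p\le n/10$. Set $a=\lfloor n/10\rfloor$ and $b=\lfloor n/(10p)\rfloor$. We reduce from the one-way Index problem, in which Alice holds $X\in\{0,1\}^{a\times b}$ and Bob must learn an entry $X_{ij_0}$. This requires $\Omega(ab)$ bits of communication [KNR99].

Both graphs have row vertices $0,1,\dots,a$ and column vertices $(j,t)$, for $j\in[b]$ and $t\in\mathbb F_p$. In both graphs, Alice puts weight $X_{i'j}$ between each row $i'\ge1$ and each $(j,t)$. She sends the sketch to Bob.

In both graphs and for all $(j,t)$, Bob adds $t$ to the weight between row $i$ and $(j,t)$, and adds $-t$ to the weight between row $0$ and $(j,t)$. He gives the rows distinct colors, exchanging those of rows $i$ and $0$ in the second graph. He colors $(j,t)$ by $j$, except that $(j_0,0)$ receives a color of its own.

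A color-preserving bijection swaps rows $i$ and $0$, and sends each $(j,t)$ to some $(j,t')$. It preserves weights exactly when $t'=-X_{ij}-t$ for all $(j,t)$. It must also fix $(j_0,0)$. So the graphs are isomorphic if and only if $X_{ij_0}=0$, and $s=\Omega(ab)=\Omega(n^2/p)$. $\square$

## 6 Conclusion

We showed that $3/2$ is the correct exponent for multigraph isomorphism in one pass, and that small moduli add a cost of about $n^2/p$. Several questions remain.

- **Simple graphs.** Does the lower bound hold for $W=1$? The Hadamard transform in Section 4.4 needs weights with a wide Gaussian distribution.
- **Restricted streams.** Lemma 13 uses very long streams. Can algorithms for short or insertion-only streams do better than linear sketches?
- **Several passes.** Do polylogarithmically many passes reduce the space to nearly linear?
- **Running time.** Can a sketch of optimal size be decoded in quasi-polynomial time?

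## A From streaming algorithms to linear sketches: Proof of Lemma 13

There are finitely many automata with $2^s$ states. Let $\Omega$ be the disjoint union of their state sets. Every word of updates acts on $\Omega$ from the right. Call a word *null* if its net effect on the weights is zero, and let $\bar w$ denote a word that undoes $w$.

Choose a null word $f$ whose image $\Omega'=\Omega f$ is as small as possible. For any word $w$, let $h_w:\Omega'\to\Omega'$ be the action of $wf$. The word $fwf\bar wf$ is null, so minimality implies that $h_w$ is injective. Since $h_wh_{w'}=h_{wfw'}$, these maps form a finite group $\mathcal H$. Those that come from null words form a subgroup $\mathcal H_0$.

For $h\in\mathcal H_0$, both $h_whh_{\bar w}$ and $h_wh_{\bar w}$ lie in $\mathcal H_0$, so $\mathcal H_0$ is normal. If $w$ and $w'$ have the same net effect, then $h_wh_{\bar w}$ and $h_{w'}h_{\bar w}$ lie in $\mathcal H_0$, so $h_w$ and $h_{w'}$ lie in the same coset. The additive group of inputs therefore acts on the set of $\mathcal H_0$-orbits in $\Omega'$.

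Fix a null word for each element of $\mathcal H_0$. For each valid input $x$, fix a word $w_x$ of insertions with net effect $x$. In the multigraph model, let the word $z$ insert so many copies of every edge that neither $f$ nor any of the fixed null words can make a weight negative. In the modular model, let $z$ be empty.

Now draw an automaton, and let $O$ be the $\mathcal H_0$-orbit of its state after reading $zf$. The sketch of $x$ is the class of $x$ modulo the stabilizer of $O$. This is a homomorphism, and its values correspond to disjoint sets $Ox$ of states of the automaton. So it takes at most $2^s$ values.

The decoder starts the automaton at a uniform state of $Ox$, feeds it $\bar z$, and returns its answer. This has the same distribution as running the automaton on the stream
$$z\,f\,w_x\,f\,\gamma\,f\,\bar z,$$
where $\gamma$ is the null word fixed for a uniform element of $\mathcal H_0$. This stream is valid, has net effect $x$, and is independent of the automaton. The decoder is therefore correct with probability at least $2/3$. $\square$
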